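\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\breve{\sigma}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A Short Proof of Convergence for the Berezin Quantization of
Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sain's theorem says that the Berezin quantizations of a homogeneous space of a
coamenable compact quantum group of Kac type converge to that space, in a
continuous field and in quantum Gromov-Hausdorff distance. We give a short
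proof. The quantization map is realized as a compression, the Berezin transform
is controlled by a ratio of moments, and one estimate handles both compositions
of the Berezin maps. The Lip-norm need not be invariant.

The original argument relies on an identity that is not automatic, and we show
by example that the original statement can fail without it. Our proof covers
every case in which that statement is true. With a different choice of
generating vectors it gives the conclusion for all of Sain's data.
\end{abstract}

\tableofcontents

\section{Introduction}

A fuzzy space replaces the functions on a space by matrices on which the
symmetries of the space still act. The basic example is the sequence $M_n(\C)$,
with its actions of $SU(2)$, as an approximation of $C(S^2)$. Rieffel
\cite{Ri3} used Berezin quantization to prove that this sequence, and its analog
for any integral coadjoint orbit, converges in quantum Gromov-Hausdorff
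distance. Sain \cite{Sa} extended the construction to compact quantum groups.
Our goal is a short proof of his main theorem.

Let $A$ be a coamenable compact quantum group of Kac type, with polynomial
subalgebra $\A$, comultiplication $\Delta$, counit $\varepsilon$ and Haar state
$h$. Let $u=(u_{ij})$ be a finite dimensional unitary representation, written in
an orthonormal basis whose first vector is a given unit vector $\xi$. Let $P$ be
the projection onto $\C\xi$, and put
\[ x=u_{11},\qquad p=xx^*. \]
As in \cite{Sa}, the stabilizer of $P$ and its homogeneous space are
\begin{align*}
H&=\{\phi\in S(A): (\id\otimes\phi)(u(P\otimes 1)u^*)=P\},\\
A^H&=\{a\in A:(\phi\otimes\id)\Delta a=a\text{ for all }\phi\in H\}.
\end{align*}
A nonzero element $y_n\in\A$ generates a finite dimensional subrepresentation
$\Hi^n$ of $L^2(A)$. Let $\bs^n:A\to B(\Hi^n)$ be compression to $\Hi^n$, let
$\B^n=\bs^n(A^H)$, and let $\s^n:B(\Hi^n)\to A$ be the Berezin symbol attached
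to the vector $y_n$. Formulas are given in Section 4.1.

\begin{theorem}\label{main}
Choose $y_n\in\A$ with $y_ny_n^*=p^n$. Then $\s^n(\B^n)\subseteq A^H$, and the
maps $\bs^n:A^H\to\B^n$ form a strict quantization. Let $L_A$ be a Lip-norm on
$A$ which is right-invariant, or merely finite on $\A_{sa}$. Then the seminorms
$L$ on $A^H$ and $L_n$ on $\B^n$ induced by $L_A$ are Lip-norms, and
$(\B^n,L_n)\to(A^H,L)$ in quantum Gromov-Hausdorff distance.
\end{theorem}

Sain assumes that $u$ is irreducible and that $\xi$ is \emph{primitive-like},
meaning that each $\xi^{\otimes n}$ generates an irreducible representation.
Theorem \ref{main} relates to his Theorem 1.1 as follows.
\begin{enumerate}
\item The choice $y_n=x^n$ gives his maps and spaces (Section 4.4), and Theorem
\ref{main} is then his theorem. The condition $y_ny_n^*=p^n$ becomes the
identity $\s^n_{P^n}=(\s_P)^n$ on which Section 4.2 of \cite{Sa} is built.
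\item That identity is treated in \cite{Sa} as automatic, but it holds only when
$x$ is normal. Without it both of his conclusions can fail (Section 6.2), so the
literal statement cannot be proved. The alternating product $y_n=xx^*x\cdots$
with $n$ factors always satisfies $y_ny_n^*=p^n$. It repairs the theorem with
the same $A^H$ and no added hypothesis.
\item We use $y_ny_n^*=p^n$ only to obtain two properties, called (a) and (b)
below. For $y_n=x^n$ these are also necessary (Proposition \ref{necessary}). So
our proof applies to Sain's own construction whenever his statement is true.
\end{enumerate}

Three changes shorten the argument. First, since $\bs^n$ is a compression, it is
positive by definition, and one application of Haar invariance gives both its
equivariance and the Berezin transform. This replaces the calculus of adjoints
and coinverses in \cite{Sa}. Second, the Berezin transform converges because
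$h(p^{n+1})/h(p^n)\to 1$. This replaces the universal stabilizers, order ideals
and spectral projection estimates. Third, $\s^n\bs^n$ and $\bs^n\s^n$ are
estimated together. This removes the Ascoli argument, the structure theory of
actions on order unit spaces, and the invariance of $L_A$.

Several ingredients are borrowed. Compression is the classical Berezin-Toeplitz
point of view, and Andersson \cite{An} studies Toeplitz maps for the first row
of a quantum group representation. Pairing a compression with a slice by a state
is the method of \cite{GS} and of Leimbach \cite{Le}. Their truncations of the
whole group carry two commuting actions, whereas $\B^n$ carries only one. Lemma
\ref{smooth} is due to Li \cite{Li}, and the idea of using it to reduce
$\bs^n\s^n$ to a finite dimensional problem is Sain's \cite[Section 4.4]{Sa}.
Lemma \ref{bridge} is a form of Rieffel's bridge construction \cite{Ri2};
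compare \cite{vS,KK}. Related convergence theorems, for other approximating
spaces, appear in \cite{AKK,Ri4,CGH}. No result of \cite{Sa} is used.

Section 2 contains the background, Section 3 treats the stabilizer, and Section
4 completes the proof. The remaining sections are not needed for it. Section 5
deduces the version for ergodic actions, where the choice of order on the
approximating spaces requires care. Section 6 gives examples, and the appendix
shows that our qualifications of the statements in \cite{Sa} are necessary.

\section{Preliminaries}

\subsection{Operator Systems and Strict Quantization}

We write ucp for unital completely positive. Let $X,Y_1,Y_2,\dots$ be operator
systems. Following \cite[Definitions 2.1 and 2.3]{Sa}, positive unital maps
$\tau_n:X\to Y_n$ form a \emph{strict quantization} if the sections
$(\tau_1a,\tau_2a,\dots,a)$ lie in a continuous field. By this we mean an
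operator system $\mathfrak{C}\subseteq(\prod_nY_n)\oplus X$ which is a module
over $C(\N\cup\{\infty\})$ and whose elements satisfy $\|T_n\|\to\|T_\infty\|$.

\begin{lemma}\label{field}
If $\tau_n:X\to Y_n$ and $\s_n:Y_n\to X$ are ucp and $\s_n\tau_na\to a$ for all
$a\in X$, then the $\tau_n$ form a strict quantization.
\end{lemma}
\begin{proof}
From $\|\s_n\tau_na\|\le\|\tau_na\|\le\|a\|$ we get $\|\tau_na\|\to\|a\|$. Take
$\mathfrak{C}=\{T:\|T_n-\tau_nT_\infty\|\to 0\}$.
\end{proof}

\subsection{Quantum Metric Spaces}

Let $X$ be an order unit space. Let $L$ be a seminorm on $X_{sa}$ which is
finite on a dense subspace and vanishes exactly on the scalars. It is a
\emph{Lip-norm} if
\[ \rho_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:L(a)\le 1\} \]
metrizes the weak$^*$ topology of the state space $S(X)$. By \cite[Theorem
1.8]{Ri1}, this holds if and only if the unit ball of $L$ is totally bounded
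modulo scalars. In finite dimensions the condition is automatic. The quantum
Gromov-Hausdorff distance $\mathrm{dist}_q(X,Y)$ is the infimum of the Hausdorff
distances between $S(X)$ and $S(Y)$, taken over Lip-norms on $X\oplus Y$ whose
quotients are the given ones \cite{Ri2}.

\begin{lemma}\label{bridge}
Let $L$ be a seminorm on $X_{sa}$, possibly taking the value $\infty$, and let
$L_n$ be a finite Lip-norm on an order unit space $Y_n$. Let $\tau_n:X\to Y_n$
and $\s_n:Y_n\to X$ be positive unital maps which do not increase the seminorms.
Suppose that $\s_n\tau_n\to\id$ pointwise, and that
\[ \|a-\s_n\tau_na\|\le\gamma_nL(a),\qquad
   \|T-\tau_n\s_nT\|\le\gamma_nL_n(T) \]
for self-adjoint $a$ and $T$, where $0<\gamma_n\to 0$. Then $L$ is a Lip-norm
and $\mathrm{dist}_q(X,Y_n)\le\gamma_n$.
\end{lemma}
\begin{proof}
The elements $\s_n\tau_na$ have finite seminorm and are dense, and
$L(1)\le L_n(1)=0$. If $L(a)=0$, then $\tau_na$ is a scalar, and so is
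$a=\s_n\tau_na$. The unit ball of $L$ lies within $\gamma_n$ of the image under
$\s_n$ of the unit ball of $L_n$, so it is totally bounded modulo scalars. Thus
$L$ is a Lip-norm. Put
\[ \tilde L(a,T)=\max\{L(a),\ L_n(T),\ \gamma_n^{-1}\|a-\s_nT\|,\
   \gamma_n^{-1}\|T-\tau_na\|\}. \]
Modulo multiples of $(1,1)$, the unit ball of $\tilde L$ lies in a bounded
subset of the product of the two unit balls. Hence $\tilde L$ is a Lip-norm. It
has the correct quotients, since $\tilde L(a,\tau_na)=L(a)$ and
$\tilde L(\s_nT,T)=L_n(T)$. Finally, each $\mu\in S(X)$ is within $\gamma_n$ of
$\mu\circ\s_n$, and each $\nu\in S(Y_n)$ is within $\gamma_n$ of
$\nu\circ\tau_n$.
\end{proof}

\subsection{Compact Quantum Groups}

We use the following standard facts \cite{NT,BMT}. Since $A$ is coamenable, $h$
is faithful and $\varepsilon$ is a character of $A$. Since $A$ is of Kac type,
$h$ is a trace, and $\bar v=(v_{ij}^*)$ is unitary for every finite dimensional
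unitary representation $v$. The coefficients of the irreducible representations
span the dense subalgebra $\A$. Those of inequivalent representations are
orthogonal, and $h(v_{ij}^*v_{kl})=\delta_{ik}\delta_{jl}/\dim v$ for
irreducible $v$.

An \emph{action} on a unital C$^*$-algebra $B$ is a unital $*$-homomorphism
$\alpha:B\to B\otimes A$ with
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and
$(\id\otimes\varepsilon)\alpha=\id$. The main examples are $\Delta$ itself and
$T\mapsto v(T\otimes 1)v^*$. For $t\in B$, $\varphi,\psi\in A'$ and $\nu\in B'$,
write
\[ \varphi*t=(\id\otimes\varphi)\alpha(t),\qquad
   t*\nu=(\nu\otimes\id)\alpha(t),\qquad
   \varphi*\psi=(\varphi\otimes\psi)\Delta. \]
These products are associative. In particular $\varphi*A^H\subseteq A^H$.

\subsection{Lip-norms From Actions}

Fix a Lip-norm $L_A$ on $A$. Let $\rho$ be its metric on $S(A)$, and let $D$ be
the diameter. We assume that $L_A$ is finite on $\A_{sa}$.

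This is automatic if $L_A$ is right-invariant, that is, if
$L_A(\mu*a)\le L_A(a)$ for all states $\mu$. Indeed, the complex span of the
domain of $L_A$ is then a dense subspace stable under every map
$a\mapsto\varphi*a$. Among these maps is a projection onto the coefficient space
of any given irreducible representation. That space is finite dimensional, so
the span contains it.

For an action on $B$, the \emph{induced seminorm} is
$L(t)=\sup_{\nu\in S(B)}L_A(t*\nu)$ for $t\in B_{sa}$. Invariant operator
subsystems receive its restriction. An equivariant ucp map $J$ does not increase
induced seminorms, because $Jt*\nu=t*(\nu\circ J)$. For $\mu\in S(A)$ we have
\begin{equation}\label{move}
\|t-\mu*t\|=\sup_{\nu\in S(B)}|(\varepsilon-\mu)(t*\nu)|
\le\rho(\varepsilon,\mu)L(t).
\end{equation}

\begin{lemma}[Li]\label{smooth}
For each $\delta>0$ there is a state $\psi$ with
$\rho(\varepsilon,\psi)\le\delta$ which vanishes on the coefficients of all but
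finitely many irreducible representations. In particular $\psi*A$ is finite
dimensional.
\end{lemma}
\begin{proof}
The states $h(c\,\cdot)$ with $0\le c\in\A$ form a convex set, and they have the
vanishing property by orthogonality. If they are all nonnegative at $a=a^*$,
then $h(b^*ab)\ge 0$ for all $b\in\A$, so $a\ge 0$ by faithfulness. By the
Hahn-Banach theorem they are weak$^*$ dense in $S(A)$.
\end{proof}

\section{The Stabilizer}

Membership in $H$ can be tested on the single element $p$; compare \cite[Section
3.3]{Sa}.

\begin{lemma}\label{peak}
A state $\phi$ is in $H$ if and only if $\phi(p)=1$. In that case
$\phi*p=p=p*\phi$.
\end{lemma}
\begin{proof}
The matrices $(\phi(u_{i1}u_{j1}^*))$ and $(\phi(u_{1i}u_{1j}^*))$ are positive.
They have trace $1$, since $\bar u$ and $u$ are unitary, and their $(1,1)$ entry
is $\phi(p)$. So each equals $P$ exactly when $\phi(p)=1$. The first is the
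matrix in the definition of $H$. The last claim follows from
$\Delta p=\sum_{i,j}u_{1i}u_{1j}^*\otimes u_{i1}u_{j1}^*$.
\end{proof}

For nonzero $y_n\in\A$, consider the vector states
\[ h_n(a)=\frac{h(y_n^*ay_n)}{h(y_n^*y_n)}=\frac{h(y_ny_n^*a)}{h(y_ny_n^*)}. \]

\begin{lemma}\label{ab}
If $y_ny_n^*=p^n$ for all $n$, then
\[ \text{\rm(a)}\ \ h_n*\phi=h_n\text{ for all }\phi\in H,
   \qquad\qquad \text{\rm(b)}\ \ h_n(p)\to 1. \]
\end{lemma}
\begin{proof}
(a) The map $E(a)=\phi*a$ is ucp, preserves $h$, and fixes $p$. By the Schwarz
inequality $E(p^2)-p^2$ is positive. It is annihilated by $h$, so it is zero.
Equality in the Schwarz inequality implies $E(pa)=pE(a)$ for all $a$ \cite{Ch}.
Hence $h(p^nE(a))=h(E(p^na))=h(p^na)$.

(b) Let $m_n=h(p^n)$, so that $h_n(p)=m_{n+1}/m_n$. By Cauchy-Schwarz,
$m_n^2\le m_{n-1}m_{n+1}$, so these ratios increase. Their limit is
$\lim m_n^{1/n}$, which is $\|p\|$ because $h$ is faithful. Finally $\|p\|=1$,
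since $\|x\|\le 1$ and $\varepsilon(p)=1$.
\end{proof}

\section{Berezin Quantization for Quantum Groups}

In Sections 4.2 and 4.3 we assume only that the $y_n$ satisfy (a) and (b).

\subsection{The Berezin Symbol and the Compression}

Let $\Hi^n=\{\varphi*y_n:\varphi\in A'\}\subseteq\A$ be the subrepresentation of
the regular representation generated by $y_n$. Choose a basis $z_1,\dots,z_d$,
orthonormal for $h(b^*a)$, with $z_1$ a multiple of $y_n$. Then
$\Delta z_j=\sum_iz_i\otimes v_{ij}$ for a unitary representation $v$. For
$T\in B(\Hi^n)=M_d(\C)$ and $a\in A$, define
\[ \alpha^n(T)=v(T\otimes 1)v^*,\qquad \s^n(T)=\alpha^n(T)_{11},\qquad
   \bs^n(a)=\big(h(z_i^*az_j)\big)_{i,j}. \]

\begin{proposition}\label{maps}
The maps $\s^n$ and $\bs^n$ are ucp and equivariant, and $\s^n\bs^n(a)=a*h_n$.
\end{proposition}
\begin{proof}
Both maps are compressions of unital $*$-homomorphisms, so they are ucp. The
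$(1,1)$ entry of the action identity for $\alpha^n$ is
$(\s^n\otimes\id)\alpha^n=\Delta\s^n$. Applying $h\otimes\id$ to
\[ \Delta(z_i^*az_j)
   =\sum_{k,l}(z_k^*\otimes v_{ki}^*)\,\Delta a\,(z_l\otimes v_{lj}) \]
gives $\bs^n(a)\otimes 1=v^*\big((\bs^n\otimes\id)\Delta a\big)v$. That is,
$\alpha^n(\bs^na)=(\bs^n\otimes\id)\Delta a$. The $(1,1)$ entry of this equation
is the last claim.
\end{proof}

\subsection{The Berezin Transform}

Write $\beta_n=\s^n\bs^n$, and recall that $\B^n=\bs^n(A^H)$.

\begin{proposition}\label{transform}
We have $\beta_n(A)\subseteq A^H$, and $\beta_na\to a$ for $a\in A^H$. Hence
$\s^n(\B^n)\subseteq A^H$, and the maps $\bs^n:A^H\to\B^n$ form a strict
quantization.
\end{proposition}
\begin{proof}
By (a), $(a*h_n)*\phi=a*h_n$ for $\phi\in H$, which is the first claim. Every
subnet of $(h_n)$ has a further subnet converging weak$^*$ to a state $\phi$,
and $\phi\in H$ by (b) and Lemma \ref{peak}. Along that subnet, the contractions
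$h_n\otimes\id$ converge in norm to $\phi\otimes\id$ at each elementary tensor,
and hence at each element of $A\otimes A$. So $a*h_n\to a*\phi=a$ for
$a\in A^H$. As the first subnet was arbitrary, $\beta_na\to a$. Now apply Lemma
\ref{field}.
\end{proof}

Since $\Delta\beta_n=(\beta_n\otimes\id)\Delta$, it also follows that
$\Delta(A^H)\subseteq A^H\otimes A$. Thus $A^H$ is a coideal.

\subsection{Convergence in Quantum Gromov-Hausdorff Distance}

Let $(X,J,\Theta)$ denote either of the triples
\[ (A^H,\ \id,\ \s^n\bs^n),\qquad (\B^n,\ \bs^n,\ \bs^n\s^n), \]
and write $L$ for the induced seminorm on $X$. In both cases $J:A^H\to X$ is an
equivariant ucp surjection, and
\[ \Theta J=J\beta_n,\qquad \|\beta_na\|\le\|Ja\|. \]
Since $h*Ja=h(a)1$, inequality \eqref{move} shows that each $t\in X_{sa}$ is
within $DL(t)$ of a real scalar.

\begin{proposition}\label{estimate}
Let $0<\delta\le 1/2$. For all large $n$, and for both triples,
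\[ \|t-\Theta t\|\le 2(1+D)\,\delta\,L(t)\qquad\text{for all }t\in X_{sa}. \]
\end{proposition}
\begin{proof}
Take $\psi$ from Lemma \ref{smooth}. Then $F=\psi*A^H$ is a finite dimensional
subspace of $A^H$. By Proposition \ref{transform}, for all large $n$ and all
$a\in F$ we have
\[ \|a-\beta_na\|\le\delta\|a\|,\qquad\text{and therefore}\qquad
   \|a\|\le 2\|\beta_na\|\le 2\|Ja\|. \]
After subtracting a scalar we may assume $\|t\|\le DL(t)$. Because $J$ is
surjective and equivariant, $\psi*t=Ja$ for some $a\in F$. Then
$\|a\|\le 2\|t\|\le 2DL(t)$, while $\|t-Ja\|\le\delta L(t)$ by \eqref{move}.
Thus
\[ \|t-\Theta t\|\le 2\|t-Ja\|+\|J(a-\beta_na)\|
   \le 2\delta L(t)+2D\delta L(t). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ab} gives (a) and (b), so Proposition \ref{transform} gives the first
assertion. For self-adjoint $T\in\B^n$, the elements $T*\nu$ form a bounded
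subset of a finite dimensional subspace of $\A_{sa}$. Hence $L_n(T)<\infty$.
Since $T$ is within $DL_n(T)$ of a scalar, $L_n$ vanishes exactly on the
scalars, and so it is a Lip-norm. The maps $\s^n$ and $\bs^n$ are equivariant
and ucp, so they do not increase the seminorms. Propositions \ref{transform} and
\ref{estimate} supply the other hypotheses of Lemma \ref{bridge}.
\end{proof}

\subsection{Primitive-like Vectors}

Suppose that $\xi^{\otimes n}$ generates an irreducible representation $u^n$ of
dimension $d_n$. Take $\xi^{\otimes n}$ as first basis vector, with projection
$P^n$, and let $y_n=u^n_{11}=x^n$. We check that this recovers the objects of
\cite{Sa}.

By the orthogonality relations we may take $z_j=d_n^{1/2}u^n_{1j}$, and then
$v=u^n$. So $\s^n(T)=(\tr\otimes\id)((P^n\otimes 1)\alpha^n(T))$ is Sain's
symbol. It equals $d_n^{-1}\sum_{i,j} z_iT_{ij}z_j^*$, and $h$ is a trace, so
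\begin{equation}\label{adjoint}
h(\s^n(T)^*a)=d_n^{-1}\tr(T^*\bs^n(a)).
\end{equation}
Thus $\bs^n$ is the adjoint of $\s^n$, which is his definition of $\bs^n$.

His space $\B^n$ is the cyclic subspace $\{\varphi*P^n:\varphi\in A'\}$. Since
$\alpha^n\cong u^n\otimes\overline{u^n}$ is unitary for the Hilbert-Schmidt
inner product, this subspace is $(\ker\s^n)^\perp=\bs^n(A)$. On it $\bs^n\s^n$
is injective, and hence bijective. So when (a) holds,
$\bs^n(A)=\bs^n(\beta_n(A))=\bs^n(A^H)$, which is our $\B^n$.

\section{Berezin Quantization for General Ergodic $A$-Modules}

We continue to assume (a) and (b). Let $\pi:N\to A\otimes N$ be an ergodic right
action on a unital C$^*$-algebra. As in \cite[Section 5]{Sa}, put
\begin{align*}
N^H&=\{b\in N:(\phi\otimes\id)\pi(b)=b\text{ for all }\phi\in H\},\\
M^n&=\{\omega\in\B^n\otimes N:
      (\alpha^n\otimes\id)\omega=(\id\otimes\pi)\omega\},
\end{align*}
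and define ucp maps by $\bs^n_N(b)=(\bs^n\otimes\id)\pi(b)$ and
$\s^n_N(\omega)=\omega_{11}$. For $\chi\in S(N)$, form the slices
$b_\chi=(\id\otimes\chi)\pi(b)$ and $\omega_\chi=(\id\otimes\chi)\omega$, and
set
\[ L^N(b)=\sup_\chi L(b_\chi),\qquad L^N_n(\omega)=\sup_\chi L_n(\omega_\chi). \]
For bi-invariant $L_A$ these are the seminorms of \cite[Section 5.3]{Sa}.

The estimates in that section test elements of $M^n$ only against product
states. We make this explicit. In the \emph{product order} on $M^n$,
$\omega\ge 0$ means that $\omega_\chi\ge 0$ for all $\chi$, and the norm of a
self-adjoint $\omega$ is $\sup_\chi\|\omega_\chi\|$. This is the operator order
if $N$ is commutative. It is also the operator order if $N\subseteq A$ and
$\pi=\Delta$, since then $\omega=\alpha^n(\omega_\varepsilon)$. In general the
two orders differ, and metric convergence can fail for the operator order
(Proposition \ref{order}).

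\begin{theorem}\label{modules}
The operator systems $M^n$ are finite dimensional, and the maps
$\bs^n_N:N^H\to M^n$ form a strict quantization. With the product order on
$M^n$, the seminorms $L^N$ and $L^N_n$ are Lip-norms, and
$(M^n,L^N_n)\to(N^H,L^N)$ in quantum Gromov-Hausdorff distance.
\end{theorem}
\begin{proof}
Since $\varepsilon(b_\chi)=\chi(b)$, the slices determine the elements of $N$,
their order, and the norm on $N_{sa}$. As
$b_\chi*\phi=((\phi\otimes\id)\pi(b))_\chi$, we have $b\in N^H$ exactly when
every $b_\chi$ is in $A^H$. The definitions give
\begin{equation}\label{slices}
(\bs^n_Nb)_\chi=\bs^n(b_\chi),\qquad (\s^n_N\omega)_\chi=\s^n(\omega_\chi)
\end{equation}
for $b\in N$ and $\omega\in M^n$. Together with the equivariance of $\bs^n$,
this shows that $\bs^n_N(N^H)\subseteq M^n$ and $\s^n_N(M^n)\subseteq N^H$. For
$b\in N^H$ we have $\s^n_N\bs^n_Nb=(h_n\otimes\id)\pi(b)\to b$, by the subnet
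argument of Proposition \ref{transform}. So Lemma \ref{field} applies.

For $\omega\in M^n$ we have
$\pi(\omega_{ij})=\sum_{k,l}v_{ik}v_{jl}^*\otimes\omega_{kl}$. The entries of
$\omega$ therefore lie in a fixed finite sum of isotypic components of $N$. The
isotypic components of an ergodic action are finite dimensional \cite{Bo}, so
$M^n$ is finite dimensional. The seminorm $L^N_n$ is finite. If it vanishes at
$\omega$, then every $\omega_\chi$ is a scalar, so $\omega=1\otimes b$ with
$\pi(b)=1\otimes b$, and $b$ is a scalar. Thus $L^N_n$ is a Lip-norm. The
remaining hypotheses of Lemma \ref{bridge} hold slice by slice, by
\eqref{slices} and Section 4.3.
\end{proof}

\section{Examples}

\subsection{Normal Coefficients}

Since $h$ is a faithful trace and
\[ h\big((xx^*-x^*x)^2\big)=2h(p^2)-2h(x^2x^{*2}), \]
the identity $x^nx^{*n}=p^n$ holds for all $n$ exactly when $x$ is normal. This
is so for $A=C(G)$, and for the irreducible representations of $C^*(\Gamma)$,
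where $x$ is unitary. It is also so for a Rieffel deformation of $C(G)$ when
$\xi$ is a weight vector of the deforming torus. There $x$ and $x^*$ have
opposite weights, so their products are not deformed. Hence the concrete
examples of \cite[Section 6.4]{Sa} are all covered with $y_n=x^n$.

\subsection{A Primitive-like Vector for Which $y_n=x^n$ Fails}

Let $K=SU(2)^{\Z}$, and let $w^k$ be the standard representation of the $k$-th
factor. Let $A=C(K)\rtimes\Z$, where the generating unitary $s$ satisfies
$sw^k_{ij}s^*=w^{k+1}_{ij}$. With the usual coproduct on $C(K)$ and
$\Delta s=s\otimes s$, this is a compact quantum group \cite{Wa}. Its Haar state
$fs^k\mapsto\delta_{k0}\int f$ is a faithful trace, and its counit is bounded.
So $A$ is coamenable and of Kac type.

Let $u_{ij}=w^0_{ij}s$. Then
$u^{\otimes n}=(w^0\otimes\dots\otimes w^{n-1})s^n$ is irreducible for every
$n$, so $\xi=e_1$ is primitive-like. All the hypotheses of \cite[Theorem
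1.1]{Sa} hold. Now $p=|w^0_{11}|^2$ is uniformly distributed on $[0,1]$, and
$|w^0_{12}|^2=1-p$. For $y_n=x^n$, integrating one factor at a time gives
\[ \bs^n(p)=\begin{pmatrix}2/3&0\\0&1/3\end{pmatrix}
   \otimes 1\otimes\dots\otimes 1. \]
By Lemma \ref{peak} we have $p\in A^H$, and $\|p\|=1$. Since $\|\bs^n(p)\|=2/3$
for all $n$, these maps are not a strict quantization.

Metric convergence fails as well. Sain's spaces here are $M_2^{\otimes n}$, with
$K$ acting by conjugation. They sit inside the UHF algebra
$R=M_2^{\otimes\infty}$, with equivariant conditional expectations
$E_n:R\to M_2^{\otimes n}$. Each irreducible representation occurs at most once
in $R$. So for $\psi$ as in Lemma \ref{smooth}, $\psi*R$ lies in some
$M_2^{\otimes m}$, and \eqref{move} gives $\|t-E_nt\|\le 2\delta L(t)$ for
$n\ge m$. By Lemma \ref{bridge}, the spaces $M_2^{\otimes n}$ converge to $R$.

On the other hand, $H$ contains the state $fs^k\mapsto\delta_{k0}f(e)$, so
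$A^H\subseteq C(K)$. The Schwarz argument of Lemma \ref{ab} shows that
$A^H_{sa}$ is closed under squares. Thus $A^H$ is a commutative C$^*$-algebra,
and $S(A^H)$ is a simplex, while $S(R)$ is not. Spaces at distance zero have
affinely homeomorphic state spaces \cite[Section 7]{Ri2}, so the limit is not
$A^H$.

Theorem \ref{main} does apply to this example if the $y_n$ are the alternating
products.

\section{Appendix}

We first show that (a) and (b) lose nothing for Sain's construction.

\begin{proposition}\label{necessary}
Let $\xi$ be primitive-like and let $y_n=x^n$. Suppose, as asserted in
\cite{Sa}, that each $\s^n$ maps the cyclic subspace of $P^n$ into $A^H$, and
that the $\bs^n$ form a strict quantization of $A^H$. Then (a) and (b) hold.
\end{proposition}
\begin{proof}
The cyclic subspace is $\bs^n(A)$, so $a*h_n*\phi=a*h_n$ for all $a\in A$ and
$\phi\in H$. Applying $\varepsilon$ gives (a).

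Let $\varphi=h(p\,\cdot)$. The element $p=p^*$ is a diagonal coefficient of the
unitary representation $u\otimes\bar u$. By the orthogonality relations,
$\varphi$ acts as a positive operator in every finite dimensional unitary
representation. Hence $[S,T]=d_n\tr(T^*(\varphi*S))$ is a positive semidefinite
form on $B(\Hi^n)$. Let $Q$ be a rank one projection, and let $c$ be the
corresponding diagonal coefficient of $u^n$. Using \eqref{adjoint} for the last
equality, we have
\[ [Q,Q]=d_nh(pcc^*)\le 1,\qquad [P^n,P^n]=h_n(p),\qquad
   [Q,P^n]=\tr(Q\bs^n(p)). \]
Cauchy-Schwarz gives $\|\bs^n(p)\|^2\le h_n(p)\le 1$. A strict quantization has
$\|\bs^n(p)\|\to\|p\|=1$, so (b) holds.
\end{proof}

\begin{proposition}\label{order}
The last assertion of Theorem \ref{modules} can fail if $M^n$ has the operator
order, even for $A=C(G)$ and bi-invariant $L_A$.
\end{proposition}
\begin{proof}
Let $A_\theta$ be the rotation algebra, with its standard unitaries $U_\lambda$,
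$\lambda\in\Z^2$. Let $C_q(\theta)$ be the maximum of
$\|\sum c_\lambda U_\lambda\|^2$ over unit vectors $c$ supported in
$\Lambda=\{0,\dots,q-1\}^2$. If $\theta$ has denominator $q$ in lowest terms,
then the irreducible representations of $A_\theta$ have dimension $q$, and in
each of them the $U_\lambda$, $\lambda\in\Lambda$, are Hilbert-Schmidt
orthogonal. So $C_q(\theta)\le q$. The $A_\theta$ are the fibres of the
C$^*$-algebra of the discrete Heisenberg group, so $C_q$ is upper
semicontinuous. By Baire's theorem we can fix $\theta$ with $C_q(\theta)<2q$ for
infinitely many $q$.

Let $G=SU(2)\times SU(2)$ act on $\C^2\otimes\C^2$, with highest weight vector
$\xi$ and $y_n=x^n$. Let the maximal torus act on $A_\theta$ by
$\vartheta_t(U_\lambda)=t^{2\lambda}U_\lambda$. Left translation is an ergodic
action on
\[ N=\{f\in C(G,A_\theta):f(gt)=\vartheta_t(f(g))\}. \]
For $n=q-1$, the space $\Hi^n$ has an orthonormal basis indexed by $\Lambda$,
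with weights $2\lambda-(n,n)$, and $\B^n=B(\Hi^n)$ by \cite[Theorem 3.1]{Ri3}.
The formula
\[ \omega(g)=q^{-2}\sum_{\lambda,\mu\in\Lambda}
   \alpha^n_g(e_{\lambda\mu})\otimes U_\lambda U_\mu^* \]
defines a projection $\omega\in M^n$ other than $0$ and $1$. Evaluating the
first leg in vector states gives $\|\omega_\chi\|\le C_q(\theta)/q^2$.

Let $L_A$ be the Lipschitz seminorm for $r^{1/2}$, where $r$ is a bi-invariant
Riemannian distance on $G$. Since
$\|\alpha^n_g-\alpha^n_k\|\le\min\{2,\,Cn\,r(g,k)\}$ for a constant $C$, we have
$L_n(S)\le(2Cn)^{1/2}\|S\|$. Hence $L^N_n(\omega)\to 0$ along the chosen values
of $q$. In the operator order, $M^n$ has states taking the values $0$ and $1$ at
$\omega$. So the diameters of the $M^n$ are unbounded, and the sequence cannot
converge.
\end{proof}

\end{document}
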